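\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\wtU}{\widetilde{\mathrm{U}}}
\newcommand{\wtSU}{\widetilde{\mathrm{SU}}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
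\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Kill}{\operatorname{Kill}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Isometric actions and reductive monodromy]{On compact manifolds with isometric actions and reductive monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57S20, 53C50, 53C24, 22F30}
\keywords{Pseudo-Riemannian manifolds, Killing fields, open dense orbit theorem, Borel density theorem, Clifford--Klein forms}

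\begin{abstract}
Let $M$ be a compact analytic pseudo-Riemannian manifold whose isometry group has a dense orbit. By a theorem of Gromov, an open dense subset of $M$ is locally homogeneous, and it is a well known question whether this subset must be all of $M$. We prove that it is, in every dimension and signature, when the Killing fields of the universal cover form a reductive Lie algebra or a completely reducible $\pi_1(M)$-module. If $M$ is complete and the acting group is simple, of any real rank, then the action lifts to a left translation action on a space $K\backslash H$ with $H$ and $K$ reductive. The main step is a Borel density theorem for actions with monodromy: if a semisimple Lie algebra of multivalued vector fields on a compact manifold preserves a finite measure, then almost every isotropy algebra is reductive. It also follows that a unimodular algebraic homogeneous space of a reductive group cannot be the local model of a compact manifold unless its isotropy group is reductive.
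\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected non-compact simple Lie group. Its standard volume preserving actions are the left translations on double coset spaces $K\backslash H/\Gamma$, where $\Gamma$ is a lattice in $H$ and $K$ is a compact subgroup commuting with the image of $G$. A central problem of Zimmer's program \cite{ZimmerProgram} is to decide when an action that preserves a geometric structure is of this kind. \'Olafsson and Quiroga-Barranco \cite{OQ} gave such a description for isometric $\wtU(p,q)$-actions with a dense $\wtSU(p,q)$-orbit on complete analytic manifolds of finite volume and dimension at most $n(n+2)$, where $n=p+q$. Their bound makes it possible to list the algebras of Killing fields that can commute with the action. For other hypotheses leading to double cosets see \cite{QuirogaAnnals,QuirogaCh}.

Two obstacles appear when the bound is removed. Gromov's theorem \cite[3.3.A]{Gromov} provides a transitive algebra of Killing fields only on an open dense set, and it says little about the isotropy of this algebra. For $\SO(n,1)$ and $\SU(n,1)$ there is no superrigidity theorem to help with either problem. The first obstacle makes sense for an arbitrary group of isometries: \emph{if the isometry group of a compact pseudo-Riemannian manifold has a dense orbit, is the manifold locally homogeneous?} We refer to \cite{Frances} for a discussion. The answer is positive for contact Anosov flows \cite{BFL} and for Lorentz $3$-manifolds \cite{Dumitrescu,DM,Frances}. It is also positive for complete analytic Lorentz manifolds with semisimple Killing algebra and acyclic universal cover \cite{Melnick}.

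In this work we remove both obstacles for compact analytic manifolds under a reductivity hypothesis. We place no restriction on the dimension, the signature or the acting group.

Manifolds are connected unless otherwise stated. We write $\wtM$ for the universal cover of $M$ and $\pi$ for its group of deck transformations. An \emph{action with monodromy} of a finite dimensional real Lie algebra $\h$ on $M$ is a homomorphism from $\h$ to the smooth vector fields of $\wtM$, together with a homomorphism $\varrho:\pi\to\Aut(\h)$, such that
\begin{equation}\label{eq:monodromy}
    \gamma_*Y=\varrho(\gamma)Y \qquad (\gamma\in\pi,\ Y\in\h).
\end{equation}
The isotropy algebra at $x\in\wtM$ is $\h_x=\{Y\in\h: Y_x=0\}$. A measure on $M$ is \emph{invariant} if its lift to $\wtM$ is preserved by the local flows of $\h$.

The main example is the Lie algebra $\Kill(\wtM)$ of Killing fields of the universal cover of a pseudo-Riemannian manifold. In that case we call $\varrho$ the \emph{monodromy representation} of $M$. For an analytic metric every local Killing field of $\wtM$ extends to a global one \cite{Nomizu,Amores}. Hence $M$ is locally homogeneous, in the sense that its local Killing fields span every tangent space, exactly when $\Kill(\wtM)$ spans every tangent space of $\wtM$.

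When $\varrho$ is trivial, the Borel density theorem says that the isotropy algebras of a semisimple algebra with a finite invariant measure are almost all ideals. This fails in the presence of monodromy, as compact anti-de Sitter manifolds show. Our first result gives the substitute. An element $Y$ of a semisimple Lie algebra is called nilpotent if $\ad Y$ is nilpotent.

\begin{theorem}[Isotropy type]
    \label{thm:isotropy}
    Let $\h$ be a semisimple Lie algebra acting with monodromy on a compact manifold $M$, and let $\mu$ be a finite invariant Borel measure. Then, for almost every $x$, the algebra $\h_x$ has no non-zero ideal consisting of nilpotent elements of $\h$. In particular, $\h_x$ is a reductive Lie algebra.
\end{theorem}

Next, we show that open orbits have no boundary. We say that $\h$ has \emph{distal radical} if, for every $Y\in\h$, all the eigenvalues of $\ad Y$ on $\rad(\h)$ are purely imaginary. Reductive algebras, nilpotent algebras and their direct sums have this property.

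\begin{theorem}[Open orbits]
    \label{thm:open}
    Let $\h$ be a Lie algebra with distal radical that acts with monodromy on a compact manifold $M$ and preserves a smooth volume. If $\h$ spans one tangent space of $\wtM$, then it spans all of them.

    In particular, a compact analytic pseudo-Riemannian manifold for which $\Kill(\wtM)$ is reductive is locally homogeneous as soon as some non-empty open subset is.
\end{theorem}

In the presence of a dense orbit, the hypothesis can be placed on the fundamental group.

\begin{theorem}[Dense orbits]
    \label{thm:dense}
    Let $M$ be a compact analytic pseudo-Riemannian manifold whose isometry group has a dense orbit, and let $Z$ be the Zariski closure of $\varrho(\pi)$ in $\Aut(\Kill(\wtM))$. Suppose that $Z$ acts on the Lie algebra of its unipotent radical with eigenvalues of modulus one. Then $M$ is locally homogeneous.
\end{theorem}

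The hypothesis holds when $\varrho$ is completely reducible, and when $\varrho(\pi)$ is virtually nilpotent. By \cite[Chapter~IX]{Margulis} it is automatic if $\pi$ is a lattice in a simple Lie group with finite center and real rank at least two.

We now return to simple groups. Given an isometric $G$-action, we denote by $\HH$ the algebra of Killing fields of $\wtM$ that commute with the lifted action.

\begin{theorem}[Action type]
    \label{thm:action}
    Let $G$ be a simply connected non-compact simple Lie group that acts isometrically, with a dense orbit, on a compact analytic pseudo-Riemannian manifold $M$ of positive dimension. Suppose that $\HH$ is reductive or that $\varrho$ is completely reducible.
    \begin{enumerate}
        \item There is a $\pi$-invariant reductive subalgebra $\h\subset\HH$ that spans every tangent space of $\wtM$ and has reductive isotropy algebras.
        \item Suppose that $M$ is complete, and let $H$ be the simply connected group with Lie algebra $\h$. There are a closed connected subgroup $K\subset H$ with reductive Lie algebra, and a locally injective homomorphism $G\to H$ whose image centralizes $K$, such that $\wtM$ is $G$-equivariantly diffeomorphic to $K\backslash H$ with the left translation action. The metric is invariant under right translations.
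        \item In the situation of (2), every deck transformation has the form $Kh\mapsto Ka\,\alpha(h)$ with $a\in H$ and $\alpha\in\Aut(H)$. If $H$ is semisimple, then a finite index subgroup of $\pi$ acts by maps $Kh\mapsto Kchh'$ with $c\in N_H(K)$ and $h'\in H$.
    \end{enumerate}
\end{theorem}

Reductivity of $\HH$ can be read from the normal bundle of the orbits. In the setting of Theorem~\ref{thm:action} the action is locally free \cite{Szaro}. If $\dim M<2\dim G$, then $TM=T\OO\oplus T\OO^\perp$, where $\OO$ is the foliation by orbits \cite[Lemma~3.8]{OQ}. The projection onto $T\OO\simeq M\times\g$ is a $\g$-valued $1$-form $\omega$. The restriction $\Omega$ of $d\omega$ to $T\OO^\perp$ vanishes exactly when this bundle is integrable, which is the case treated in \cite{QuirogaCh}. We obtain the opposite case.

\begin{theorem}[Non-integrable case]
    \label{thm:nonint}
    Let $G$ be a simply connected non-compact simple Lie group that acts isometrically, with a dense orbit, on a compact analytic pseudo-Riemannian manifold $M$ with $0<\dim M<2\dim G$. If the kernel of $\Omega_x$ has dimension at most one at some point $x$, then $\HH$ is reductive and the conclusions of Theorem~\ref{thm:action} hold.
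\end{theorem}

In the non-integrable case of \cite{OQ} one has $T_x\OO^\perp\simeq\C^{p,q}\oplus\R$, and the kernel of $\Omega_x$ is the second summand. So for compact manifolds that case falls under Theorem~\ref{thm:nonint}, although \cite{OQ} also identifies the groups involved.

Finally, we apply Theorem~\ref{thm:isotropy} to the problem of deciding which homogeneous spaces are local models of compact manifolds. As usual, $M$ is locally modelled on $K\backslash H$ if there is a local diffeomorphism $\wtM\to K\backslash H$ that is equivariant for a homomorphism $\pi\to H$.

\begin{theorem}[Local models]
    \label{thm:models}
    Let $H$ be a Lie group with reductive Lie algebra, and let $K$ be a closed subgroup such that $K\backslash H$ has an invariant volume. If some compact manifold is locally modelled on $K\backslash H$, then the Lie algebra of $K$ is reductive. If, in addition, $H$ is a reductive real algebraic group and $K$ is an algebraic subgroup, then $K$ is a reductive algebraic group.
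\end{theorem}

Particular cases were known: nilpotent orbits \cite{BL}, non-semisimple adjoint orbits and unipotent radicals of parabolic subgroups \cite{Morita}, and quotients by unipotent subgroups of $\SO(2,n)$ \cite{OhWitte}. Theorem~\ref{thm:models} reduces the unimodular algebraic case of the problem to the spaces of reductive type, for which see \cite{KMT}.

Let us comment on the hypotheses and on what is left open. The linear action of $\mathfrak{sl}(2,\R)$ on the plane shows that compactness cannot be dropped from Theorems~\ref{thm:isotropy} and \ref{thm:open}. Flag manifolds, and the connections on compact surfaces found in \cite{DG}, show the role of the invariant measure. We do not treat non-compact manifolds of finite volume. Nor do we answer the question on dense orbits in general, since our argument does not apply when the monodromy acts with exponential growth on its unipotent radical.

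The group $K$ in Theorem~\ref{thm:action} need not be compact. For example, let $\Gamma$ be a cocompact surface group in $\mathrm{SL}(2,\R)$ that maps onto a dense subgroup of a non-compact simple group $L$, and let $\Lambda\subset L$ be a cocompact lattice. The suspension $(\mathrm{SL}(2,\R)\times L/\Lambda)/\Gamma$, with a product of bi-invariant metrics, has a dense orbit. Here $\HH=\mathfrak{sl}(2,\R)\oplus\fl\oplus\fl$, and the isotropy is isomorphic to $\fl$.

The idea of the proof is to deform the identity of $M$ by moving each point $x$ along the flow of an element $\Lambda(x)\in\h$. The vector fields may be incomplete, so this deformation need not exist. Its Jacobian is nevertheless well defined, and it has mean value one. If the isotropy has an ideal of nilpotent elements, the canonical parabolic subalgebra of Borel and Tits \cite{BT} lets us choose $\Lambda$ so that the Jacobian tends to zero. This is related to the cohomological arguments for locally homogeneous manifolds in \cite{GH,BL,Morita}, where an invariant volume form is shown to be exact. The advantage of the integral formula is that it tolerates singular orbits and arbitrary measures. Detecting the boundary of an open orbit by evaluating the volume form on Killing fields is a standard device; see \cite{Dumitrescu,DM}, and the related criterion in \cite[Section~3.1]{Frances}.

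Section~\ref{sec:monodromy} proves the integral formula, and Section~\ref{sec:isotropy} applies it to the bundle of parabolic subalgebras. Section~\ref{sec:Killing} extracts a suitable algebra of Killing fields from the monodromy, by a variant of the argument behind Gromov's centralizer theorem \cite{Gromov,ZimmerAut}. The theorems above are proved in Section~\ref{sec:proofs}. The Appendix collects the algebraic facts that we use.

\section{Actions with monodromy and invariant measures}
\label{sec:monodromy}

In this section and the next, $\h$ is semisimple and $H=\Int(\h)$. We will need coverings other than the universal one. Thus, let $X$ be a manifold, possibly disconnected, on which $\pi$ acts freely and properly with compact quotient. We assume given a homomorphism from $\h$ to the vector fields of $X$ that satisfies \eqref{eq:monodromy}, and a finite invariant measure $\nu$ on $X/\pi$. The lift of $\nu$ is denoted by $\widetilde{\nu}$.

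We identify $\h$ with the left invariant vector fields of $H$. The vector fields on $X$ integrate to a local right action $(x,g)\mapsto xg$, defined for $g$ near $e$, such that $x\exp(tY)$ is the flow of $Y$. Each $\varrho(\gamma)$ induces an automorphism of $H$, denoted in the same way, and
\begin{equation}\label{eq:equivariance}
    \gamma(xg)=(\gamma x)\,\varrho(\gamma)(g),\qquad
    \h_{\gamma x}=\varrho(\gamma)\h_x,\qquad
    \h_{xg}=\Ad(g^{-1})\h_x.
\end{equation}

A map $B:X\to\h$ is \emph{equivariant} if $B(\gamma x)=\varrho(\gamma)B(x)$. If $B$ is smooth and $B=\sum_i B^iY_i$ in a basis of $\h$, we put
\[
    \dv B=\sum_i Y_i(B^i).
\]
At $x$ this is the trace of the endomorphism $Y\mapsto (YB)(x)$ of $\h$. So it does not depend on the basis, and it is $\pi$-invariant when $B$ is equivariant.

\begin{lemma}
    \label{lem:div}
    If $B:X\to\h$ is smooth and equivariant, then $\int_{X/\pi}\dv B\,d\nu=0$.
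\end{lemma}
\begin{proof}
    Choose $\chi\in C_c^\infty(X)$ with $\sum_{\gamma}\chi\circ\gamma=1$. The vector field $\widehat{B}$ given by $\widehat{B}_x=B(x)_x$ is $\pi$-invariant. Since the flow of each $Y_i$ preserves $\widetilde{\nu}$, we have $\int Y_i(\chi B^i)\,d\widetilde{\nu}=0$. Therefore
    \[
        \int_{X/\pi}\dv B\,d\nu=\int_X\chi\dv B\,d\widetilde{\nu}
        =-\int_X\widehat{B}(\chi)\,d\widetilde{\nu}
        =-\int_{X/\pi}\widehat{B}\Big(\sum_\gamma\chi\circ\gamma\Big)\,d\nu=0. \qedhere
    \]
\end{proof}

Let $\Lambda:X\to\h$ be smooth and equivariant. For $x\in X$ and $t\in\R$, define a map from a neighborhood of $e$ to $H$ by
\begin{equation}\label{eq:f}
    f_{x,t}(g)=g\exp\big(t\Lambda(xg)\big).
\end{equation}
The exponential is taken in $H$, so no completeness is required. Let $T_t(x)$ be the differential of $f_{x,t}$ at $e$, viewed as an endomorphism of $\h$ by means of left translations. It is smooth in $(t,x)$. By \eqref{eq:equivariance} we have $T_t(\gamma x)=\varrho(\gamma)T_t(x)\varrho(\gamma)^{-1}$, so $\det T_t$ is a function on $X/\pi$.

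\begin{proposition}
    \label{prop:jacobian}
    For every $t\in\R$ we have $\int_{X/\pi}\det T_t\,d\nu=\nu(X/\pi)$.
\end{proposition}
\begin{proof}
    Let $B_t=\operatorname{adj}(T_t)\Lambda$, where $\operatorname{adj}$ denotes the adjugate matrix. This is a smooth equivariant map. We claim that
    \begin{equation}\label{eq:piola}
        \partial_t\det T_t=\dv B_t.
    \end{equation}

    Fix $x$, and let $\sigma$ be a bi-invariant volume form on $H$. For $a$ and $g$ near $e$ we have $f_{x,t}(ag)=af_{xa,t}(g)$. Hence, in the left trivialization of $TH$, the differential of $f_{x,t}$ at $a$ is $T_t(xa)$. In the same trivialization, the velocity $\partial_tf_{x,t}(a)$ is $\Lambda(xa)$. In particular
    \[
        (f_{x,t}^*\sigma)_a=\det T_t(xa)\,\sigma_a.
    \]
    Put $N=\dim\h$. Since $\sigma$ is closed, the homotopy formula gives $\partial_tf_{x,t}^*\sigma=d\eta$, where
    \begin{align*}
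        \eta_a(v_2,\dots,v_N)&=\sigma\big(\Lambda(xa),T_t(xa)v_2,\dots,T_t(xa)v_N\big)\\
        &=\sigma\big(B_t(xa),v_2,\dots,v_N\big).
    \end{align*}
    Left invariant vector fields preserve $\sigma$, so $(d\eta)_a=(\dv B_t)(xa)\,\sigma_a$. Taking $a=e$ proves \eqref{eq:piola}.

    By Lemma~\ref{lem:div}, the integral of $\det T_t$ does not depend on $t$. As $T_0$ is the identity, the result follows.
\end{proof}

\section{The isotropy of semisimple algebras}
\label{sec:isotropy}

Let $\h$ act with monodromy on a compact manifold $M$. Denote by $\PP$ the set of parabolic subalgebras of $\h$, which is a finite disjoint union of compact homogeneous spaces of $H$. For $\fq\in\PP$, let $\fu(\fq)$ be the set of nilpotent elements in the radical of $\fq$. We apply Section~\ref{sec:monodromy} to
\[
    X=\PP\times\wtM,\qquad
    (\fq,x)g=(\Ad(g^{-1})\fq,\,xg),\qquad
    \gamma(\fq,x)=(\varrho(\gamma)\fq,\,\gamma x).
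\]
The quotient $X/\pi$ is compact.

\begin{proposition}
    \label{prop:flags}
    Let $\nu$ be a finite invariant measure on $X/\pi$. If $\fu(\fq)\cap\h_x\neq0$ for almost every $(\fq,x)$, then $\nu=0$.
\end{proposition}
\begin{proof}
    Using a partition of unity on $M$, choose a smooth family of Euclidean norms $\|\cdot\|_x$ on $\h$, for $x\in\wtM$, such that $\|\varrho(\gamma)Y\|_{\gamma x}=\|Y\|_x$. Lemma~\ref{lem:grading} attaches to each $\fq$ an affine subspace $\LL(\fq)\subset\h$, equivariantly under $\Aut(\h)$. Let $\Lambda(\fq,x)$ be the point of $\LL(\fq)$ of least norm for $\|\cdot\|_x$. Then $\Lambda:X\to\h$ is smooth and equivariant. We compute the corresponding operators $T_t$.

    Fix $z=(\fq,x)$ and write $\lambda=\Lambda(z)$, $\fu=\fu(\fq)$ and $U=\exp\fu$. For $g$ near $e$, the element $\Ad(g)\Lambda(zg)$ belongs to $\LL(\fq)$. By Lemma~\ref{lem:grading} there is a unique $u(g)\in U$ such that
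    \begin{equation}\label{eq:u}
        \Ad(g)\Lambda(zg)=\Ad(u(g))\lambda.
    \end{equation}
    The map $u$ is smooth and $u(e)=e$. Let $\delta:\h\to\fu$ be its differential at $e$. From \eqref{eq:f} and \eqref{eq:u} we get
    \[
        \exp(-t\lambda)f_{z,t}(g)=\big(\exp(-t\lambda)\,u(g)\exp(t\lambda)\big)\,u(g)^{-1}g,
    \]
    and so
    \[
        T_t(z)=1-\delta+e^{-t\ad\lambda}\delta.
    \]

    On $\fu$, the operator $\ad\lambda$ is diagonalizable, with eigenvalues in a finite set of positive numbers that does not depend on $z$. Hence there is a finite set $\Sigma\subset[0,\infty)$, independent of $z$, such that
    \[
        \det T_t(z)=\sum_{c\in\Sigma}e^{-ct}\varphi_c(z),\qquad \varphi_0(z)=\det(1-\delta).
    \]
    The exponentials are linearly independent, so each $\varphi_c$ is a linear combination, with constant coefficients, of finitely many functions $\det T_{t_j}$. Thus $\varphi_c$ is a smooth function on $X/\pi$. Letting $t\to\infty$ in Proposition~\ref{prop:jacobian}, we obtain
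    \begin{equation}\label{eq:mean}
        \int_{X/\pi}\varphi_0\,d\nu=\nu(X/\pi).
    \end{equation}

    Suppose now that $Y$ is a non-zero element of $\fu\cap\h_x$. Then $z\exp(sY)=z$ and $\exp(sY)\in U$, so \eqref{eq:u} gives $u(\exp(sY))=\exp(sY)$. Therefore $\delta(Y)=Y$ and $\varphi_0(z)=0$. By hypothesis this happens almost everywhere, and \eqref{eq:mean} shows that $\nu=0$.
\end{proof}

\section{Killing fields of actions with a dense orbit}
\label{sec:Killing}

In this section $M$ is a compact analytic pseudo-Riemannian manifold with metric $\langle\cdot,\cdot\rangle$, and $\fa=\Kill(\wtM)$. Every isometry $\gamma$ of $\wtM$ acts on $\fa$, and we keep the notation $\varrho(\gamma)$. Define $b:\wtM\to S^2\fa^*$ by
\[
    b_x(Y,Y')=\langle Y_x,Y'_x\rangle.
\]
Then $b_{\gamma x}=\varrho(\gamma)\cdot b_x$, and the derivative of $b$ at $x$ along $Y\in\fa$ is $-\ad Y\cdot b_x$.

\begin{lemma}
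    \label{lem:derivation}
    Suppose that $\fa$ spans $T_x\wtM$. If $\partial$ is a derivation of $\fa$ with $\partial\cdot b_x=0$, then $\partial\in\ad(\fa_x)$.
\end{lemma}
\begin{proof}
    Consider the local right action of the simply connected group with Lie algebra $\fa$. The orbit map $g\mapsto xg$ is a submersion near $e$. It pulls the metric back to the right invariant symmetric tensor defined by $b_x$, and its fibers are the leaves of the kernel of this tensor.

    The group automorphisms with differential $e^{t\partial}$ preserve the tensor. They therefore descend to a local flow of isometries that fixes $x$ and sends each $Y\in\fa$ to $e^{t\partial}Y$. The generator of this flow is a local Killing field $Y'$ with $Y'_x=0$ and $\ad Y'=-\partial$. By analyticity it extends to $\wtM$.
\end{proof}

We will use the following form of the Borel density theorem \cite[Corollary~2.6]{Dani}. Let a real algebraic group act algebraically on a projective space, and let $\nu$ be a finite measure on that space. Then the stabilizer of $\nu$ is an algebraic subgroup. The elements that fix every point of the support of $\nu$ form a normal algebraic subgroup of this stabilizer, with compact quotient.

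\begin{proposition}
    \label{prop:subalgebra}
    Let $D$ be a group of isometries of $M$ with a dense orbit, and let $Z$ be the Zariski closure of $\varrho(\pi)$ in $\Aut(\fa)$. There is a compact subgroup $C\subset\Aut(\fa)$ that normalizes $Z$ and for which
    \[
        \h=\{Y\in\fa:\ad Y\in\Lie(CZ)\}
    \]
    is a $\pi$-invariant subalgebra spanning some tangent space of $\wtM$. Furthermore, the following hold.
    \begin{enumerate}
        \item If $\varrho$ is completely reducible, then $\h$ is reductive.
        \item If $Z$ satisfies the hypothesis of Theorem~\ref{thm:dense}, then $\h$ has distal radical.
        \item If $D$ is the image of a connected non-compact simple Lie group, then $C$ can be taken to be trivial, and then $\h\subset\HH$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Let $\widetilde{D}$ be the group of all lifts of elements of $D$ to $\wtM$, and let $A$ be the Zariski closure of $\varrho(\widetilde{D})$. Note that $Z$ is normal in $A$. Choose $x\in\wtM$ with dense $\widetilde{D}$-orbit. By Gromov's theorem, the points where $\fa$ spans the tangent space form a non-empty open set. This set is invariant, so it contains $x$.

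    The image of $b$ lies in the closure of the orbit $A\cdot b_x$, and this orbit is open in its closure. Hence $W=b^{-1}(A\cdot b_x)$ is an open invariant neighborhood of $x$. Differentiating $b$ at $x$ gives
    \begin{equation}\label{eq:tangent}
        \ad(\fa)\cdot b_x\subset\Lie(A)\cdot b_x.
    \end{equation}

    Let $A_0$ be the stabilizer of $b_x$ in $A$, and let $A_1$ be the Zariski closure of $ZA_0$. The continuous map $W\to A/A_0\to A/A_1$ induced by $b$ is $\pi$-invariant, because $Z$ is normal. It sends the volume of $W/\pi$ to a finite $\widetilde{D}$-invariant measure whose support contains the base point. Embed $A/A_1$ in a projective space by Chevalley's theorem. The Borel density theorem provides a normal algebraic subgroup $I$ of $A$ with $I\subset A_1$ and $A/I$ compact.

    A maximal compact subgroup $C$ of $A$ maps onto $A/I$; see \cite[Chapter~XV]{Hochschild}. Writing $\fe=\Lie(CZ)$, we conclude that
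    \begin{equation}\label{eq:sum}
        \Lie(A)=\fe+\Lie(A_0).
    \end{equation}
    By \eqref{eq:tangent} and \eqref{eq:sum}, for every $Y\in\fa$ there is $\epsilon\in\fe$ such that the derivation $\ad Y-\epsilon$ annihilates $b_x$. By Lemma~\ref{lem:derivation} this derivation is $\ad Y'$ for some $Y'\in\fa_x$. Then $Y-Y'\in\h$, and so $\h$ spans $T_x\wtM$. It is $\pi$-invariant because $\varrho(\pi)\subset CZ$.

    To prove (1) and (2), note that $\ad(\h)=\fe\cap\ad(\fa)$ is an ideal of $\fe$. Since $CZ/Z$ is compact, the Zariski closure of $CZ$ has the same unipotent radical as $Z$. Let $\fu$ be the Lie algebra of this radical, so that $\fe/\fu$ is reductive. If $\varrho$ is completely reducible, then $\fu=0$ and $\fe$ acts completely reducibly on $\fa$. So does its ideal $\ad(\h)$, and hence $\h$ is reductive.

    Under the hypothesis of (2), let $V$ be an irreducible subquotient of the $CZ$-module $\fu$. The normal subgroup $Z$ acts on $V$ completely reducibly and with bounded traces. The trace form is non-degenerate on the semisimple associative algebra that $Z$ spans, so the image of $Z$ is bounded. Then the image of $CZ$ is bounded too. Thus $\fe$ acts on $\fu$ with purely imaginary eigenvalues. As it acts trivially on $\rad(\fe)/\fu$, it has distal radical. This property passes to the ideal $\ad(\h)$ and to its central extension $\h$.

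    In case (3), let $\g\subset\fa$ be the Lie algebra of the lifted action. It is fixed pointwise by $\pi$, and $\Lie(A)=\ad(\g)+\Lie(Z)$. The algebra $\ad(\g)$ maps trivially to the Lie algebra of the compact group $A/I$, so it lies in $\Lie(A_1)$. Therefore \eqref{eq:sum} holds with $\fe=\Lie(Z)$. Finally, $\Lie(Z)$ annihilates $\g$, which gives $\h\subset\HH$.
\end{proof}

Now let a simply connected simple group $G$ act isometrically on $M$. For $\xi\in\g$ we denote by $\xi^*$ the field on $\wtM$ with flow $\exp(t\xi)$, so that $[\xi^*,\eta^*]=-[\xi,\eta]^*$.

\begin{lemma}
    \label{lem:iota}
    Let $\h\subset\HH$ be a subalgebra whose values at $x$ include all the vectors $\xi^*_x$. Then there is a homomorphism $\iota$ from $\g$ to the normalizer of $\h_x$ in $\h$ such that $\iota(\xi)_x=\xi^*_x$ for every $\xi\in\g$.
\end{lemma}
\begin{proof}
    Given $\xi$, choose $Y\in\h$ with $Y_x=\xi_x^*$. For $V\in\h_x$ we have $[V,Y]=[V,Y-\xi^*]$. This field vanishes at $x$, so $Y$ normalizes $\h_x$. If $Y'$ corresponds in the same way to $\eta$, then
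    \[
        [Y-\xi^*,Y'-\eta^*]=[Y,Y']-[\xi,\eta]^*
    \]
    vanishes at $x$. Hence $\xi\mapsto Y+\h_x$ is a homomorphism to $N_\h(\h_x)/\h_x$. It lifts to $N_\h(\h_x)$ by Levi's theorem.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

For a subalgebra $\fk$ of a semisimple algebra, $\fn(\fk)$ denotes its largest ideal consisting of nilpotent elements, and $\fq(\fk)$ denotes the parabolic subalgebra given by Lemma~\ref{lem:parabolic}.

\subsection{Proof of Theorems~\ref{thm:isotropy} and \ref{thm:models}}
The map $x\mapsto\h_x$ is Borel, since it is continuous on each set where the dimension is constant. By Lemma~\ref{lem:parabolic} and \eqref{eq:equivariance}, the set $E=\{x\in\wtM:\fn(\h_x)\neq0\}$ is Borel and is invariant under $\pi$ and the local flows. For the same reasons, the map
\[
    E\to\PP\times\wtM,\qquad x\mapsto(\fq(\h_x),x)
\]
is Borel and commutes with $\pi$ and with the local flows. It sends $\mu|_{E/\pi}$ to a finite invariant measure on $(\PP\times\wtM)/\pi$. At every point of its image we have
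\[
    0\neq\fn(\h_x)\subset\fu(\fq(\h_x))\cap\h_x.
\]
Proposition~\ref{prop:flags} gives $\mu(E/\pi)=0$. Outside $E$ we have $[\h_x,\rad(\h_x)]\subset\fn(\h_x)=0$, so $\h_x$ is reductive. This proves Theorem~\ref{thm:isotropy}.

In the setting of Theorem~\ref{thm:models}, pull the infinitesimal action and the volume back to $\wtM$. We obtain an action with monodromy of $\fs=[\h,\h]$ that preserves a volume. Its isotropy algebras are conjugate to $\fk\cap\fs$, so $\fn(\fk\cap\fs)=0$ by Theorem~\ref{thm:isotropy}. Now $[\fk,\rad(\fk)]$ is an ideal of $\fk\cap\fs$ consisting of nilpotent elements. Hence it vanishes and $\fk$ is reductive. In the algebraic case, the Lie algebra of the unipotent radical of $K$ is another such ideal, and so it vanishes as well. \qed

\subsection{Proof of Theorems~\ref{thm:open} and \ref{thm:dense}}
Write $\h=\fs\oplus\fd$ as in Lemma~\ref{lem:distal}, and let $m=\dim M$ and $k=\dim\h-m$. Choose a volume form $\vol$ on $\wtM$ that defines the invariant volume. For $y\in\wtM$, consider the element of $\wedge^m\h^*$ given by
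\[
    (Y_1,\dots,Y_m)\mapsto\vol_y(Y_1,\dots,Y_m).
\]
Since $\h$ is unimodular, a generator of $\wedge^{\dim\h}\h$ identifies $\wedge^m\h^*$ with $\wedge^k\h$ as $\Int(\h)$-modules. In this way we obtain a continuous map $\Phi:\wtM\to\wedge^k\h$.

We have $\Phi(y)\neq0$ exactly when $\h$ spans $T_y\wtM$, and in that case $\Phi(y)$ generates $\wedge^k\h_y$. The flow $\phi_t$ of any $Y\in\h$ preserves $\vol$, so that
\begin{equation}\label{eq:Phi}
    \Phi(\phi_t(y))=e^{-t\ad Y}\Phi(y)
\end{equation}
wherever the flow is defined.

Let $O$ be a connected component of the non-empty open set $\{\Phi\neq0\}$. The ideal $\fs$ is characteristic, so it acts with monodromy. By Theorem~\ref{thm:isotropy} there is $x\in O$ with $\fn(\fs_x)=0$. Any two points of $O$ are joined by finitely many flow segments. Thus \eqref{eq:Phi} gives $\Phi(O)\subset\Int(\h)\Phi(x)$.

Write $\Phi(x)=\zeta_1\wedge\zeta_2$, where $\zeta_1$ generates $\wedge^{k_1}\fs_x$, $k_1=\dim\fs_x$, and $\zeta_2$ is the product of a basis of a complement of $\fs_x$ in $\h_x$. The projection $\h_x\to\fd$ has kernel $\fs_x$. So the image $\overline{\zeta}_2$ of $\zeta_2$ in $\wedge^{k-k_1}\fd$ is not zero. For $g=(g_1,g_2)\in\Int(\fs)\times\Int(\fd)$, the component of $g\Phi(x)$ in $\wedge^{k_1}\fs\otimes\wedge^{k-k_1}\fd$ is
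\[
    g_1\zeta_1\otimes g_2\overline{\zeta}_2.
\]
The first factor is bounded away from zero by Lemma~\ref{lem:stable}, and the second by Lemma~\ref{lem:distal}.

It follows that $\Phi$ does not vanish on the closure of $O$. Hence $O$ is both open and closed, and $O=\wtM$. This proves the first assertion of Theorem~\ref{thm:open}. The second is the case $\h=\Kill(\wtM)$.

For Theorem~\ref{thm:dense}, apply Theorem~\ref{thm:open} to the algebra $\h$ given by Proposition~\ref{prop:subalgebra}(2). \qed

\subsection{Proof of Theorem~\ref{thm:action}}
Proposition~\ref{prop:subalgebra}(3) gives a $\pi$-invariant subalgebra of $\HH$ that spans some tangent space. If $\varrho$ is completely reducible, this subalgebra is reductive and we call it $\h$. Otherwise we take $\h=\HH$. In both cases, $\h$ spans every tangent space by Theorem~\ref{thm:open}.

Put $\fs=[\h,\h]$. By Theorem~\ref{thm:isotropy} we can choose $x$ with $\fn(\fs_x)=0$. Write $\fk=\h_x$, and let $\iota$ be as in Lemma~\ref{lem:iota}. If $\iota$ were zero, then the fields $\xi^*$ would vanish at $x$. They commute with the transitive algebra $\h$, so they would vanish everywhere, which contradicts the existence of a dense orbit. The same argument shows that $\iota(\g)\not\subset\fk$. Therefore $\fp=\iota(\g)+\fk$ is a subalgebra in which $\fk$ is an ideal with quotient $\g$.

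We have $\rad(\fp)\subset\fk$. Hence $[\fp,\rad(\fp)]$ is an ideal of $\fk\cap\fs=\fs_x$ consisting of nilpotent elements, and so it vanishes. Thus $\fp$ and $\fk$ are reductive, and $\fk$ has a complementary ideal in $\fp$. After projecting $\iota$ to this ideal, we can assume that $\iota(\g)$ centralizes $\fk$. All the isotropy algebras of $\h$ are conjugate to $\fk$, and (1) follows.

If $M$ is complete, then the Killing fields of $\wtM$ are complete \cite[Chapter~9]{ONeill}. So $\h$ integrates to a transitive isometric right action of $H$ \cite{Palais}. The stabilizer $K$ of $x$ is connected because $\wtM$ is simply connected, and $\wtM=K\backslash H$. The homomorphism $G\to H$ defined by $\iota$ has an image that centralizes $K$, so it defines an action by left translations. This action and the given one both commute with $H$, and their infinitesimal generators agree at $x$. Hence they coincide, which proves (2).

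Let $\gamma\in\pi$ and write $\gamma x=xa$. Then $\gamma(xh)=xa\,\varrho(\gamma)(h)$, which is the first claim of (3). If $H$ is semisimple, then $\varrho(\gamma)$ is inner for all $\gamma$ in a subgroup of finite index. For such $\gamma$, write $\varrho(\gamma)(h)=h'^{-1}hh'$ and $c=ah'^{-1}$. We get $\gamma(xh)=xchh'$. Since this expression depends only on $Kh$, we have $cKc^{-1}\subset K$, and so $c\in N_H(K)$. \qed

\subsection{Proof of Theorem~\ref{thm:nonint}}
Let $\fr=\rad(\HH)$. By Proposition~\ref{prop:subalgebra}(3) and analyticity, $\HH$ spans the tangent space at all points of an open dense set. Fix such a point $x$, and let $\iota:\g\to\HH$ be given by Lemma~\ref{lem:iota}.

The Killing fields $\iota(\xi)-\xi^*$ vanish at $x$. They turn $T_x\wtM$ into an orthogonal $\g$-module, with $\xi\cdot Y_x=[\iota(\xi),Y]_x$ for $Y\in\HH$. The subspace $T_x\OO$ is a submodule isomorphic to $\g$, and $T_x\OO^\perp$ is a complementary submodule of smaller dimension. It follows that any submodule either contains $T_x\OO$ or is contained in $T_x\OO^\perp$.

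The values of $\fr$ at $x$ form a submodule. If it contained $T_x\OO$, then Lemma~\ref{lem:iota} would give a non-zero homomorphism from $\g$ to the solvable algebra $\fr$, which is impossible. Hence every $V\in\fr$ satisfies $\omega(V)=0$ on a dense set, and so everywhere. The elements of $\HH$ preserve $\omega$, and Cartan's formula gives $d\omega(V,\cdot)=0$. Thus $V$ takes its values in the kernel of $\Omega$.

This kernel has dimension at most one on a non-empty open set. So any two non-zero elements $V,V'\in\fr$ satisfy $V'=fV$ on a connected open set where $V$ does not vanish. Both fields are Killing, whence
\[
    df\otimes\langle V,\cdot\rangle+\langle V,\cdot\rangle\otimes df=0,
\]
and $f$ is constant. We conclude that $\dim\fr\leq1$. A Levi factor then acts trivially on $\fr$, and $\HH$ is reductive. \qed

\appendix
\section{Some facts on real Lie algebras}

Let $\fs$ be a real semisimple Lie algebra with Killing form $\kappa$. For a subalgebra $\fk$, let $\fn(\fk)$ be the set of elements of $\rad(\fk)$ that are nilpotent in $\fs$. This is the largest ideal of $\fk$ consisting of nilpotent elements, and it contains $[\fk,\rad(\fk)]$. More generally, for any Lie algebra $\fk$ the ideal $[\fk,\rad(\fk)]$ acts nilpotently in every finite dimensional representation \cite[Chapter~I, \S5]{Bourbaki}.

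The first lemma is the construction of Borel and Tits \cite{BT}.

\begin{lemma}
    \label{lem:parabolic}
    There is a map $\fk\mapsto\fq(\fk)$ from the subalgebras of $\fs$ to its parabolic subalgebras such that $\fn(\fk)\subset\fu(\fq(\fk))$. This map and the map $\fk\mapsto\fn(\fk)$ are Borel and $\Aut(\fs)$-equivariant.
\end{lemma}
\begin{proof}
    Put $\fn_0=\fn(\fk)$ and $\fn_{i+1}=\fn(N_\fs(\fn_i))$. Since $\fn_i$ is an ideal of nilpotent elements in its normalizer, we have $\fn_i\subset\fn_{i+1}$. The sequence is constant for $i\geq\dim\fs$, with value $\fu$, say. Then $\fq=N_\fs(\fu)$ satisfies $\fn(\fq)=\fu$. This condition implies that $\fq$ is parabolic \cite[Chapter~VIII, \S10, Theorem~2]{Bourbaki}, and we set $\fq(\fk)=\fq$.

    Each step is equivariant. Each step is also defined by a first order formula over $\R$, so it is a semialgebraic map between subsets of Grassmannians.
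\end{proof}

\begin{lemma}
    \label{lem:grading}
    For a parabolic subalgebra $\fq$ of $\fs$, let $\fu=\fu(\fq)$, let $U=\exp\fu\subset\Int(\fs)$, and put
    \[
        \LL(\fq)=\{\lambda\in\fs:\kappa(\lambda,Y)=\tr(\ad Y|_\fu)\text{ for every }Y\in\fq\}.
    \]
    Then $\LL(\fq)$ is a translate of $\fu$. For every $\lambda\in\LL(\fq)$, the map $u\mapsto\Ad(u)\lambda$ is a diffeomorphism $U\to\LL(\fq)$. The operator $\ad\lambda|_\fu$ is diagonalizable, and its eigenvalues lie in a finite set of positive numbers that depends only on $\fs$.
\end{lemma}
\begin{proof}
    The orthogonal complement of $\fq$ for $\kappa$ is $\fu$, which gives the first claim. Consider a Langlands decomposition $\fq=\mathfrak{m}\oplus\fa\oplus\fu$; see \cite[Section~VII.7]{Knapp}. Let $\lambda_0\in\fa$ be dual to the sum, with multiplicities, of the restricted roots in $\fu$. Then $\lambda_0\in\LL(\fq)$.

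    This sum is orthogonal to the simple roots of the Levi factor and has positive product with the other simple roots. Hence $\ad\lambda_0$ is diagonalizable on $\fu$ with positive eigenvalues. By induction on the descending central series of $\fu$, the map $u\mapsto\Ad(u)\lambda_0$ is a diffeomorphism from $U$ onto $\lambda_0+\fu$. The remaining claims follow by conjugation, since there are finitely many conjugacy classes of parabolic subalgebras.
\end{proof}

\begin{lemma}
    \label{lem:stable}
    Let $\fk$ be a subalgebra of $\fs$ with $\fn(\fk)=0$, and let $\zeta$ generate $\wedge^{\dim\fk}\fk$. Then the $\Int(\fs)$-orbit of $\zeta$ is bounded away from zero.
\end{lemma}
\begin{proof}
    We have $\fk=\fk'\oplus\ft$, where $\fk'$ is semisimple and the center $\ft$ has no non-zero nilpotent elements. Let $|Y|$ be the Hilbert--Schmidt norm of $\ad Y$ for a fixed inner product. For $g\in\Int(\fs)$, consider the Euclidean norm $|Y|_g=|gY|$ on $\fk$. Then $|g\zeta|$ is the product of two volumes: that of a fixed basis of $\fk'$, and that of a fixed basis of $\ft$ for the quotient norm on $\fk/\fk'$. We bound each of them from below, uniformly in $g$.

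    By Cartan's criterion, $\kappa$ is non-degenerate on $\fk'$. Also $|\kappa(Y,Y')|\leq|Y|_g|Y'|_g$. So the determinant of $\kappa|_{\fk'}$ in a basis that is orthonormal for $|\cdot|_g$ is bounded above. Its determinant in the fixed basis is a non-zero constant. The ratio of these determinants gives the first bound.

    Let $r(Y)$ be the spectral radius of $\ad Y$. It is a norm on $\ft$, because $\ft$ is abelian and has no non-zero nilpotent elements. Let $T\in\ft$ and $Y\in\fk'$. Each generalized eigenspace of $\ad T$ in the complexification of $\fs$ is a $\fk'$-module, so $\ad Y$ has trace zero on it. Thus every eigenvalue of $\ad T$ is an average of eigenvalues of $\ad(T+Y)$. Consequently
    \[
        |T+Y|_g\geq r(T+Y)\geq r(T).
    \]
    The quotient norm therefore dominates the fixed norm $r$, which gives the second bound.
\end{proof}

\begin{lemma}
    \label{lem:distal}
    A Lie algebra $\h$ with distal radical is unimodular. It is a direct sum of ideals $\fs\oplus\fd$, where $\fs$ is semisimple and characteristic, and the $\Int(\fd)$-orbit of every non-zero vector of $\wedge\fd$ is bounded away from zero.
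\end{lemma}
\begin{proof}
    Write a Levi factor as $\fs\oplus\fc$, where $\fc$ is compact and $\fs$ has no compact factors. Each simple factor of $\fs$ has a non-zero element that is diagonalizable over $\R$ in every representation. By hypothesis this element acts trivially on $\rad(\h)$, and then so does the whole factor. Hence $\h=\fs\oplus\fd$ with $\fd=\fc+\rad(\h)$. The ideal $\fs$ is the sum of all the non-compact simple ideals of $\h$, so it is characteristic.

    The elements of $\fd$ act on $\fd$, and so on $\wedge\fd$, with purely imaginary eigenvalues. In particular $\h$ is unimodular. Take a composition series of the $\fd$-module $\wedge\fd$. On each irreducible quotient, $\fd$ acts through a reductive algebra whose semisimple part is compact and whose center is semisimple with purely imaginary eigenvalues. Therefore $\Int(\fd)$ preserves a norm on each quotient. A non-zero vector has non-zero image in one of these quotients, and the norm of that image is constant along its orbit.
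\end{proof}

\end{document}
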